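# Asymptotic optimality of Whittle's index for multichannel queues: a short proof by residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriouile, Assaad and Larranaga showed that Whittle's index policy for a multiclass, multichannel queueing system is asymptotically optimal, assuming a hitting-time bound that they checked numerically. We give a short, self-contained proof. Whatever the scheduler does, the queue lengths before truncation are independent and uniform modulo the service size. This gives the index and the relaxed optimum from one identity, and bounds the policy's mistakes by two one-step inequalities. The proof also gives convergence rates. If ties are broken in a fixed order, it needs none of the three assumptions of the original paper.

## 1. Model and result

There are $N$ users, of whom $\gamma_kN$ belong to class $k\in\{1,\dots,K\}$, where $\gamma_k>0$. Class $k$ has a weight $a_k>0$ and an integer service size $R_k\ge2$. All buffers have size $L\ge2\bar R$, where $\bar R=\max_kR_k$. In each slot at most $M=\alpha N$ users are served, with $0<\alpha<1$. We omit subscripts when discussing one user. Its queue evolves by

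$$x(t)=(q(t)-Rs(t))^+,\qquad y(t+1)=x(t)+A(t),\qquad q(t+1)=\min\{y(t+1),L\}.$$

Here $s(t)\in\{0,1\}$ indicates service, and the arrivals $A(t)$ are independent and uniform on $\{0,\dots,R-1\}$. Decisions may be randomized and may depend on the whole past.

Write $\langle X\rangle=\frac1T\sum_{t=1}^T\mathbb E X(t)$. The cost per user is
$$J_{N,T}=\frac1N\Big\langle\sum_ia_iq_i\Big\rangle .$$
The *relaxed problem* minimizes the long-run cost when only the long-run mean number of services per slot must be at most $M$. Its value is a lower bound for every policy.

For a price $\lambda\ge0$, put $\mu=(R-1)/2$ and $b=a+\lambda/R$, and define

$$m(r)=\min\{ar,\ \lambda(1-r/R)\},\qquad \bar m=\frac1R\sum_{r=0}^{R-1}m(r),\qquad g(\lambda)=b\mu+\bar m .$$

The function $g$ is concave, piecewise linear, and increases strictly from $a\mu$ to $\infty$. Define $\Lambda>0$ by $g(\Lambda)=aL$, and let $G=\min\{g,aL\}$. Set

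$$W(q)=\min\{w(q),\Lambda\},\qquad w(q)=\begin{cases}aRq/(R-q),&q<R,\\ \infty,&q\ge R.\end{cases}$$

This is the Whittle index of [1, Theorem 3], where $\Lambda$ is the intersection point $x_{L,d}$. We rederive it in Section 4. The *Whittle policy* serves $M$ users with the largest indices.

Finally, let
$$\Phi(\lambda)=\sum_k\gamma_kG_k(\lambda)-\alpha\lambda,\qquad c^*=\max_{\lambda\ge0}\Phi(\lambda),$$
and let $\lambda^*$ be the largest maximizer.

The main theorem of [1] rests on two conditions.

**(S)** $\Phi$ has a maximizer $\lambda<\min_k\Lambda_k$.

This says that the relaxed optimum serves every queue of length at least $R_k$. It is the conclusion of [1, Proposition 7], which is drawn there from a buffer condition and a load condition (Assumptions 1 and 2; see Section 7). It is used to define $z^*$, the long-run law of (class, queue length) under that optimum.

**(H)** For every $\eta>0$ there is $H_\eta<\infty$ such that, for all large $N$ and all initial states, the empirical law of (class, queue length) comes within $\ell^1$-distance $\eta$ of $z^*$ in expected time at most $H_\eta$.

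This is Assumption 3 of [1].

Throughout, $\varepsilon=1/T+1/\sqrt N$. Constants $C$ do not depend on $N$, $T$, the initial state or the tie rule.

**Theorem.** *The relaxed problem has value $c^*$ per user. From every initial state, the Whittle policy satisfies the following.*

**(a)** *If $\lambda^*\notin\{\Lambda_1,\dots,\Lambda_K\}$, then $|J_{N,T}-c^*|\le C\varepsilon$ for every tie rule.*

**(b)** *If ties go to the user with the smaller label, then $|J_{N,T}-c^*|\le C\sqrt\varepsilon$, with no further hypothesis.*

**(c)** *Under (S) and (H), $\lim_{N\to\infty}\lim_{T\to\infty}J_{N,T}=c^*$ for every stationary tie rule, possibly randomized.*

## 2. Previous work and what is new

Part (c) is the main theorem of Kriouile, Assaad and Larranaga [1, Theorem 6]. I know of no other proof of it. Their proof:

- establishes threshold structure by value iteration;
- solves the balance equations for every threshold and extracts the index;
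- computes the spectrum of the linearized fluid dynamics;
- combines Kurtz's theorem with a reachability construction and a lemma of Ouyang, Eryilmaz and Shroff [2].

Without (H), they obtain only a local result [1, Proposition 10]: $\lim_T\lim_NJ_{N,T}=c^*$ for initial states near $z^*$.

The general theorems on index policies [3, 4, 5, 6] assume that the fluid dynamics has a global attractor, so they leave the main difficulty open for this model. Hong, Xie, Chen and Wang [7, 8] avoid that assumption by using different policies. Kriouile, Assaad and Maatouk [9] prove global optimality for a different model, concerning age of information.

The proof below is new. It uses none of the steps listed above and no result from these papers. Parts (a) and (b) are also new. They dispense with (H), give rates, and allow $N,T\to\infty$ in any order. In the cases they cover, they therefore also extend the local result to all initial states.

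Several ingredients are borrowed. The Lagrangian bound is Whittle's [10], and summing a drift inequality is standard. Comparison with ideal single-user trajectories and the use of a fixed order of labels appear in [7] and [8], respectively. The independence of residues is the fact that underlies the study of carries when random digits are added [11].

## 3. Residues

For $t\ge1$ let
$$r(t)=y(t)\bmod R,\qquad \ell(t)=y(t)-q(t),$$
so that $\ell$ is the overflow. Since $A$ is uniform modulo $R$:

> Under any policy, the residues $r_i(t+1)$ are uniform, independent across users, and independent of everything up to and including the decisions at time $t$.

Note that $y(t+1)$ is the least integer $\ge x(t)$ that is congruent to $r(t+1)$.

If $x(t)<R$, then $q(t)<2R\le L$, so nothing has overflowed. Thus, at any time $t\ge1$,

$$x<R\ \Longrightarrow\ \ell=0\ \text{ and }\ \begin{cases}q=r,\ x=0&\text{if } s=1\text{ and }q<R,\\ x=r&\text{otherwise.}\end{cases}\tag{1}$$

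For a threshold $\tau\in\{0,\dots,R\}$ define

$$\bar x(t)=r(t)\,\mathbf 1\{r(t)<\tau\},\qquad \xi(t+1)=1-\mathbf 1\{\bar x(t)\le r(t+1)<\tau\}.$$

These variables depend only on the user's own residues, and

$$p(\tau):=\mathbb E\,\xi=1-\frac{\tau-\mathbb E\bar x}{R}=1-\frac\tau R+\frac{\tau(\tau-1)}{2R^2}.$$

The function $p$ decreases strictly from $p(0)=1$ to $p(R)=\mu/R\ge1/4$. For $\tau=\infty$, meaning "never serve", put $\xi=0$ and $p(\infty)=0$.

The pair $(\bar x,\xi)$ describes the *threshold rule* "serve iff $q\ge\tau$". Indeed, for finite $\tau$ this rule gives $x(t+1)\le\max\{\tau-1,\,x(t)-1,\,0\}$. After $L$ slots, therefore, $x\le(\tau-1)^+$, and from then on $q<\tau+R$. This forces $x=\bar x$ and, one slot later, $s=\xi$. In particular, the rule serves with long-run frequency $p(\tau)$.

## 4. One queue

Fix $\lambda\ge0$. With $\min\emptyset=\infty$, put
$$\tau^-=\min\{q:W(q)\ge\lambda\},\qquad \tau^+=\min\{q:W(q)>\lambda\}.$$
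Both lie in $\{0,\dots,R\}\cup\{\infty\}$, and $\tau^+\ge1$. For $r<R$, observe that $ar-\lambda(1-r/R)$ has the sign of $w(r)-\lambda$.

**Lemma 1.** *Under any policy, $V=\langle aq+\lambda s\rangle$ satisfies:*

*(i) $V\ge G(\lambda)-C/T$.*

*(ii) If $\sigma,\tau\in\{\tau^-,\tau^+\}$ are both finite or both infinite, then*
$$V\le G(\lambda)+C\big(1/T+\langle\mathbf 1\{x\ge\tau\}\rangle+\langle s\mathbf 1\{q<\sigma\}\rangle\big).$$

*Proof.* Since $q-x=s\min\{q,R\}$, we have
$$aq+\lambda s=b(q-x)+e,\qquad\text{where } e=ax+\lambda s(1-q/R)^+.$$
Conservation of packets gives $\langle q-x\rangle=\mu-\langle\ell\rangle+O(1/T)$. Uniformity of $r$ gives $\langle m(r)\rangle=\bar m$. Hence

$$V=g(\lambda)+\langle e-b\ell-m(r)\rangle+O(1/T).\tag{2}$$

(ii) If both thresholds are infinite, then $\lambda\ge\Lambda$ and $V\le aL+\lambda\langle s\rangle$, as required.

If both are finite, then $\lambda\le\Lambda$, so $G(\lambda)=g(\lambda)$. The integrand in (2) is bounded. It suffices to show that it vanishes when $x<\tau$ and $s\mathbf 1\{q<\sigma\}=0$. In that situation (1) applies and $\ell=0$.

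- In the first case of (1), $r\ge\sigma$. So $w(r)\ge\lambda$ and $e=\lambda(1-r/R)=m(r)$.
- In the second case, $r<\tau$. So $w(r)\le\lambda$ and $e=ar=m(r)$.

(i) Since $V$ is nondecreasing in $\lambda$ and $G$ is constant beyond $\Lambda$, we may assume $\lambda\le\Lambda$. Let $I=\mathbf 1\{x>L-R\}$ and $e'=e-aRI$. If $I=1$, then $s=0$ and $q>R$. It follows that

$$e'\ge a(q-R)\ \text{ always},\qquad e'\ge m(r)\ \text{ if }\ell=0.$$

For the second bound, note that $a(q-R)\ge ar$ when $q\ge R$, while $e'\in\{ar,\lambda(1-r/R)\}$ when $q<R$.

The function
$$F(u)=\mathbb E\big[a\min\{u+A,L\}-b(u+A-L)^+\big]$$
is concave. Also $F(0)=a\mu\ge\bar m$, and $F(L)=aL-b\mu\ge\bar m$ because $g(\lambda)\le aL$. So $F\ge\bar m$ on $[0,L]$.

Condition on the history up to time $t-1$. If $I(t-1)=0$, then $\ell(t)=0$, so $e'(t)-b\ell(t)$ has conditional mean at least $\bar m$. If $I(t-1)=1$, its conditional mean is at least $F(x(t-1))-aR\ge\bar m-aR$. Therefore
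$$\mathbb E[e(t)-b\ell(t)]\ge\bar m+aR\,\mathbb E[I(t)-I(t-1)].$$
Sum over $t$ and use (2). ∎

**The index.** By Lemma 1 and the end of Section 3, the threshold rules $\tau^-$ and $\tau^+$ both attain the least possible long-run value $G(\lambda)$. (When $\lambda=0$, apply (ii) with $\sigma=0$ and $\tau=1$.) So at every price $\lambda\ge0$ it is optimal to serve exactly when $W(q)>\lambda$. This identifies $W$ as the Whittle index.

**The relaxed optimum.** For finite $\tau$,
$$\frac\mu R+\frac1R\sum_{r=\tau}^{R-1}\Big(1-\frac rR\Big)=p(\tau).$$
Differentiating the definition of $g$ therefore shows that the right and left slopes of $G$ are $p(\tau^+)$ and $p(\tau^-)$. Put $\beta^\pm=\sum_k\gamma_kp_k(\tau_k^\pm)$. At any maximizer $\lambda$ of the concave, piecewise linear function $\Phi$,

$$\beta^+\le\alpha\le\beta^-,\qquad\text{and}\qquad \beta^+<\alpha\iff\lambda=\lambda^*.\tag{3}$$

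(If $\lambda=0$, then $\beta^-=1$.)

Summing Lemma 1(i) over users shows that every relaxed policy costs at least $\Phi(\lambda)=c^*$ per user. Conversely, toss a coin at time $0$ to choose between the rules $\tau^+$ and $\tau^-$, biased so that the mean service frequency is $\alpha$. This policy costs exactly $c^*$, which proves the first assertion of the Theorem. When $\lambda$ is as in (S), its long-run law is $z^*$.

## 5. Counting the mistakes

Give each user a threshold $\tau_i\in\{0,\dots,R_i\}\cup\{\infty\}$. Call user $i$ *high* if $q_i\ge\tau_i$, and *low* otherwise. A policy *respects* $\tau$ if it serves exactly $M$ users per slot and never serves a low user while leaving a high user unserved. The two kinds of mistake in Lemma 1(ii) are counted by

$$Y_\tau=\#\{i:s_i=1,\ q_i<\tau_i\},\qquad U_\tau=\#\{i:x_i\ge\tau_i\}.$$

Let $B(\tau)=\sum_ip_i(\tau_i)$.

**Lemma 2.** *Suppose the policy respects $\tau$.*

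*(i) If $B(\tau)\ge M$, then $\langle Y_\tau\rangle\le\bar RN\varepsilon$.*

*(ii) If all $\tau_i\ge1$ and $B(\tau)\le M-\delta N$ with $\delta>0$, then $\langle U_\tau\rangle\le\bar RLN\varepsilon/\delta$.*

*Proof.* We drop the subscript $\tau$. Fix $t\ge1$ and let $\Xi=\Xi(t+1)=\sum_i\xi_i(t+1)$. This is a sum of independent indicators, so
$$\mathbb E|\Xi-B(\tau)|\le\sqrt N.$$

(i) Suppose a user is low at time $t+1$ although $\xi(t+1)=1$. Then its threshold is finite and $x(t)\le q(t+1)=r(t+1)<\tau$. By the definition of $\xi$,
$$x(t)\le r(t+1)<r(t)<\tau.$$
By (1), the user was served at time $t$ with $q(t)=r(t)<\tau$. So it is counted by $Y(t)$, and moreover $r(t+1)\ne R-1$.

Let $Y'$ be the number of users counted by $Y(t)$ for which $r_i(t+1)\ne R_i-1$. We have shown that at least $\Xi-Y'$ users are high at time $t+1$. Hence $Y(t+1)\le Y'+(M-\Xi)^+$, and

$$\mathbb EY(t+1)\le(1-1/\bar R)\,\mathbb EY(t)+\mathbb E(M-\Xi)^+.\tag{4}$$

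The last term is at most $\sqrt N$. Sum over $t=1,\dots,T$ and use $Y(1)\le N$.

(ii) Let
$$h(u)=\#\{j\ge0:\tau+jR\le u\}$$
be the number of services needed to bring a queue of length $u$ below $\tau$. A user is high exactly when $h(y)\ge1$. Put $v=(y-Rs)^+$ and define the user's *debt* by
$$d=h(v)=(h(y)-s)^+.$$
We have $v=x$ unless there is overflow, in which case $v>x\ge R$. Also $v<2L$ and $R\ge2$. So $d\ge1$ exactly when $x\ge\tau$, and $d\le L$. Thus $D=\sum_id_i$ satisfies $U\le D\le LU$.

We claim that

$$h(y(t+1))\le d(t)+\xi(t+1).\tag{5}$$

This is trivial for $\tau=\infty$. Otherwise, let $v'$ be the least integer $\ge v(t)$ congruent to $r(t+1)$. Then $y(t+1)\le v'<v(t)+R$. The difference $h(v')-h(v(t))$ counts the integers congruent to $\tau$ in $(v(t),v']$, so it is at most $1$.

Suppose now that $\xi(t+1)=0$. The residue of $v(t)$ is $0$ or $r(t)$, so it is either at most $r(t+1)$ or at least $\tau$. In both cases, counting upward from $v(t)$, we reach the residue $r(t+1)<\tau$ without stepping onto an integer congruent to $\tau$. This proves (5).

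Let $U'$ be the number of users with $d_i(t)\ge1$ and $\xi_i(t+1)=0$. At time $t+1$, one of the following holds.

- All $M$ served users are high. Then (5) gives $D(t+1)\le D(t)+\Xi-M$.
- All high users are served. Then $d_i(t+1)\le(d_i(t)+\xi_i(t+1)-1)^+$ for every $i$, so $D(t+1)\le D(t)-U'$.

Since $U'\le N$, in both cases and for every $\delta\in[0,1]$,

$$D(t+1)\le D(t)-\delta U'+(\Xi-M+\delta N)^+.\tag{6}$$

The outcome $r(t+1)=\tau-1$ always makes $\xi(t+1)=0$, so $\mathbb EU'\ge\mathbb EU(t)/\bar R$. By hypothesis, the last term of (6) has mean at most $\sqrt N$. Sum over $t=1,\dots,T$ and use $D(1)\le LN$. ∎

## 6. Proof of the Theorem

Let $\lambda$ maximize $\Phi$. The Whittle policy respects both $\tau^+$ and $\tau^-$, whatever the tie rule. Sum Lemma 1 over users and use $\sum_is_i=M$:

$$-\frac CT\le J_{N,T}-c^*\le C\Big(\frac1T+\frac{\langle U_{\tau^+}\rangle+\langle Y_{\tau^-}\rangle}{N}\Big).\tag{7}$$

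The lower bound always holds. The upper bound holds when $\lambda\notin\{\Lambda_1,\dots,\Lambda_K\}$, because each user's two thresholds are then both finite or both infinite.

**(a)** Take $\lambda=\lambda^*$. By (3), Lemma 2(i) applies to $\tau^-$, and Lemma 2(ii) applies to $\tau^+$ with $\delta=\alpha-\beta^+>0$. Substitute both bounds in (7).

**(b)** Take $\lambda=\lambda^*$. By (a) we may assume $\lambda>0$, so that all thresholds are at least $1$. Let $\tau^{(j)}$ give threshold $\tau_i^-$ to the users $i\le j$ and $\tau_i^+$ to the others. With ties broken by label, the policy respects every $\tau^{(j)}$.

As $j$ goes from $0$ to $N$, the number $B(\tau^{(j)})$ rises from $\beta^+N$ to $\beta^-N$ in steps of size between $0$ and $1$. Put $\delta=\min\{\sqrt\varepsilon,\alpha-\beta^+\}$. Let $\tau$ be the last vector in this sequence with $B\le M-\delta N$, and let $\sigma$ be the first with $B\ge M$. Then
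$$B(\sigma)-B(\tau)\le\delta N+2.$$

A user with $\sigma_i$ finite and $\tau_i$ infinite contributes at least $1/4$ to this difference. So there are at most $4\delta N+8$ such users, and each has $V\le aL+\lambda$. Lemma 1(ii) applies to all other users. Applying Lemma 2(i) to $\sigma$ and Lemma 2(ii) to $\tau$ gives
$$J_{N,T}-c^*\le C(\delta+1/N+\varepsilon/\delta)\le C'\sqrt\varepsilon .$$

**(c)** The limit in $T$ exists because the queues form a finite Markov chain. Take $\lambda$ as in (S). If $\beta^+<\alpha$, then $\lambda=\lambda^*$ and (a) applies. So assume $\beta^+=\alpha$. By (7) and Lemma 2(i), it remains to bound $U=U_{\tau^+}$.

Now $z^*$ is the long-run law of the rule $\tau^+$. It gives mass $\alpha$ to the high states and no mass to $q\ge\tau^++R$. Suppose the empirical law is within $\eta$ of $z^*$. Then at most $\eta N$ high users are unserved, and at most $\eta N$ users have $q\ge\tau^++R$. At such a time $U\le2\eta N$, so $D\le2L\eta N$.

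Let $t>n\ge1$. By (H) and Markov's inequality, such a time occurs in $[t-n,t]$ except with probability at most $H_\eta/n$. By (6) with $\delta=0$, the subsequent growth of $D$ up to time $t$ is at most $\sum_{u=t-n+1}^t(\Xi(u)-M)^+$. Since $B(\tau^+)=M$, this sum has mean at most $n\sqrt N$. Hence
$$\frac{\mathbb EU(t)}N\le2L\eta+\frac{H_\eta}n+\frac n{\sqrt N}.$$
Average over $t$, and let $T\to\infty$, $N\to\infty$, $n\to\infty$ and $\eta\to0$, in that order. ∎

**Remark.** In (a), suppose also that $\alpha<\beta^-$, and take $\delta=(\alpha-\beta^+)/2$. Hoeffding's inequality bounds the means of the last terms in (4) and (6) by $Ne^{-cN}$ for some $c>0$. Thus $|J_{N,T}-c^*|\le C(1/T+e^{-cN})$. This is the rate in $N$ that [5] obtains under a global attractor hypothesis.

## 7. The assumptions of the original paper

Besides $L>2\bar R$, Assumptions 1 and 2 of [1] are

$$L>\max_{j,k}\frac{a_j}{a_k}\cdot\frac{(\bar R-1)^2}{2},\qquad \alpha\ge\alpha_0:=\sum_k\gamma_k\frac{R_k-1}{2R_k}.$$

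The first is invoked in [1] to assert that every $\Lambda_k$ exceeds every finite value $w_j(q)$. Given that ordering, $\Phi$ has slope $\alpha_0-\alpha\le0$ just to the left of $\min_k\Lambda_k$, so (S) holds. If $\alpha>\alpha_0$, then $\lambda^*<\min_k\Lambda_k$ and part (a) applies. In this setting we therefore use (H) only at the single value $\alpha=\alpha_0$, and only to allow arbitrary tie rules there.

The printed inequality for $L$ does not quite imply that ordering, or (S). Part (b) still proves optimality for all parameters allowed by the printed assumptions. However, when (S) fails, optimality can depend on the tie rule, which [1] does not specify.

**Example.** Take one class with $a=1$, $R=5$, $L=11$ and $\alpha=0.42$. Both printed assumptions hold. On $[7.5,20]$ we have $g(\lambda)=3.2+0.44\lambda$. So $\Lambda=195/11<20=w(4)$, and $\Lambda$ is the unique maximizer of $\Phi$. This gives $c^*=391/110<3.56$.

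If ties go to the longer queue, the policy respects the thresholds $4$ and $5$, and $p(5)=0.4<\alpha<0.44=p(4)$. Apply (2) with $\lambda=20$. By (1), its integrand vanishes unless $x\ge5$ or a queue shorter than $4$ is served. Lemma 2 now gives
$$J_{N,T}\to g(20)-20\alpha=3.6>c^*.$$
So part (b) cannot be extended to all tie rules.
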